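\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem*{theorema}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[The first bifurcation of H\'enon-like families]
{A short proof of escape and transitivity at the first bifurcation
of H\'enon-like families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Takahasi proved that the first bifurcation parameter of a strongly
dissipative H\'enon-like family is a density point of parameters for which
almost every orbit is unbounded and the set of bounded orbits is transitive.
We give a short self-contained proof, with a power rate for the density.
One change of coordinates makes the contracting directions vertical.
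Recurrence is then measured against the size of the derivative instead of
time, which removes binding points and large deviations from the parameter
exclusion. The same exclusion estimate, applied to one initial point at a
time, replaces the volume control argument of Benedicks and Viana.
\end{abstract}
\maketitle

\section{Introduction}

How a horseshoe breaks down, and what is seen just afterwards, is a basic
question of bifurcation theory. The usual test case is the H\'enon family
$$(x,y)\mapsto(1-ax^2+by,\ \pm bx),\qquad 0<b\ll1.$$
Its bounded orbits form a horseshoe when $a$ is large \cite{DN}, while a set
of parameters of positive measure a little below $2$ gives strange attractors
\cite{BC}. Between these regimes lies a first parameter $a^*$ at which
hyperbolicity is lost, through a tangency between invariant manifolds of the
fixed points \cite{BS,CLR}.

Following Palis, one asks which behaviour occupies most of the parameters near
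such a bifurcation. For a tangency lying outside a horseshoe, Palis and Takens
\cite{PT} showed that hyperbolicity has full density if the horseshoe is thin.
Palis and Yoccoz \cite{PY} showed that most parameters have no attractor if it
is slightly thick. At $a^*$ the tangency lies inside the limit set, and these
results do not apply. This case was settled by Takahasi \cite{T12} for
H\'enon-like families $(f_a)$, defined in Sect.~\ref{family}. Let $K_a^+$ be
the set of points with bounded forward orbit, and $K_a$ the set of points with
bounded full orbit.

\begin{theorema}
For every H\'enon-like family with $b$ sufficiently small there is a set
$\Delta$ of parameters such that:

{\rm (a)} $\varepsilon^{-1}{\rm Leb}(\Delta\cap[a^*-\varepsilon,a^*])
=1-O(\varepsilon^{1/500})$ as $\varepsilon\to+0$;

{\rm (b)} $K_a^+$ has zero Lebesgue measure for every $a\in\Delta$;

{\rm (c)} $f_a$ is transitive on $K_a$ for every $a\in\Delta$.
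\end{theorema}

Apart from the rate in (a), this is the theorem of \cite{T12}, and we know of
no other proof of it. That proof imports the binding procedure and the
parameter exclusion of \cite{T11}. It then builds nested critical regions as
in \cite{WY}, proves a large deviation estimate on the unstable manifold, and
adapts the partitions into rectangles of \cite{BV}. We use none of these.
Three changes make this possible.

First, we sum the successive corrections to the most contracting directions,
with cutoffs. This gives one smooth line field on the whole phase space, which
we make vertical. How critical a vector is can then be read off from one
number $d$, the factor by which one iterate multiplies its horizontal
component.

Second, we impose our hypothesis on all nearly critical vectors, and state it
in terms of scales. After a loss $d$, the orbit is followed until its
derivative reaches about $d^{-3/2}$. Meanwhile a vector of length $D$ is not
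allowed to suffer a loss worse than $D^{-\alpha}$. Expansion is then recovered
by an induction along a single orbit, with no binding point. At scale $L$ the
critical values cluster on $L^{5\theta}$ curves, where $\theta\ll\alpha$, and
each curve costs a fraction $L^{-\alpha/4}$ of the parameters.

Third, a very close return of an arbitrary orbit produces a point which moves
with $a$ as slowly as a critical value does. The exclusion estimate applies to
it, and Fubini's theorem disposes of the orbits with infinitely many such
returns. No estimate of area distortion is needed.

Several ingredients are borrowed. Most contracting directions, the splitting
of a vector at a return, and the count of critical points by a short piece of
their past come from Benedicks and Carleson \cite{BC}; see also \cite{MV,WY},
and \cite{Be} for a combinatorial approach. Working on a distortion interval
around each bad parameter is due to Tsujii \cite{Ts}. Conditions stated in
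scales rather than times appear in \cite{PY}. Critical points are defined
through the derivative cocycle alone in \cite{CP}. The geometric growth of
close return times is from \cite{BV}. From \cite{T12} we take two ideas: $a^*$
behaves like a Misiurewicz parameter, and (b) should follow from a hole and
the density theorem. Our set $\Delta$ is not the one in \cite{T12}. We obtain
only stretched exponential growth along critical orbits, so we do not recover
the bounds on Lyapunov exponents later proved in \cite{T13}.

Section 2 contains estimates valid for all parameters. Section 3 defines good
parameters and proves the recovery of expansion. Parts (a), (b) and (c) are
proved in Sections 4, 5 and 6.

\section{Preliminaries}

\subsection{H\'enon-like families}\label{family}
As in \cite{T12}, these are families of diffeomorphisms (onto their images)
$$f_a(x,y)=(1-ax^2,0)+b\,\Phi(a,b,x,y),$$
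with $a$ near $2$ and $\Phi$ bounded. We need $\Phi$ to be $C^3$ in $(a,x,y)$,
with derivatives bounded on $[-2,2]^2$ uniformly in $b$; in \cite{T12} it is
$C^4$. Outside this square, the boundedness of $\Phi$ serves only to give
$K_a\subset(-2,2)^2$, which holds for the H\'enon family too.

We use just two of the properties that define the first bifurcation parameter
\cite{CLR,T12}: \emph{$a^*\to2$ as $b\to0$, and $K_a$ is a hyperbolic set for
$a>a^*$.} Replacing $b$ by $\max\{b,|a^*-2|\}$ and rescaling $\Phi$, we assume
$|a^*-2|\le b$. The parameter ranges over $A=[2-\sqrt b,2+\sqrt b]$.

Every bounded forward orbit eventually stays in $\{|x|<1.3,\ |y|\le Cb\}$.
So we may modify $f_a$ for $|x|>3/2$ and regard it as a self-map of
$S=\mathbb R\times[-1,1]$ of the form
\begin{equation}\label{form}
f=f_a=(F,G)=(g_a(x),0)+O(b).
\end{equation}
Here the error is measured in the $C^3$ norm in $(a,x,y)$. The function $g_a$
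is even, equals $1-ax^2$ for $|x|\le3/2$, and satisfies $5\le-g_a'\le9$ for
$x\ge3/2$. Its derivatives of orders $1,2,3$ in $(a,x)$ are bounded. Let
$\Lambda$ be the set of points of $S$ with bounded forward orbit. To prove (b)
it suffices to show that $\Lambda$ is a null set.

\medskip\noindent{\it Constants and notation.} Fix
$$\alpha=10^{-2},\qquad\kappa=10^{-4},\qquad\theta=10^{-5}.$$
The constants $C,C_0,C_1,L_0,n_*,\ell_0$, and those implicit in $O(\cdot)$,
do not depend on $b$, which is chosen after them. The value of $C$ may change
from line to line. We use the maximum norm, so that $\|Df\|\le10$ and
$|\det Df|\le Cb$. Outer Lebesgue measure is also written $|\cdot|$. Put
$h=(1,0)$ and $e=(0,1)$. A nonzero vector is \emph{horizontal} if its slope is
at most $1$. A \emph{vertical} is a segment $\{x\}\times[-1,1]$. The orbit of
$z$ is $z_j=(x_j,y_j)$. For a unit vector $v$ at $z$ we write
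$$v_j=Df^j(z)v,\quad N_j=|v_j|,\qquad w_j=Df^j(z)h,\quad D_j=D_j(z)=|w_j|.$$

\subsection{Distortion}
The two lemmas below use only the $C^2$ version of \eqref{form}. Let $v$ be a
unit vector at $z$ with $N_n>0$, and put
$$\Omega_n(v)=\max_{0\le i\le k\le n}N_i^{2+\theta}N_k^{-1-\theta}.$$

\begin{lemma}\label{norm}
Let $0\le i\le j\le n$ and $\underline N=\min_{i\le k\le j}N_k$. Then:

{\rm (a)} $\|Df^{j-i}(z_i)\|\le CN_jN_i^\theta\underline N^{-1-\theta}$;

{\rm (b)} if $N_k\ge\kappa^k/2$ for all $k\le n$, then
$\|Df^{j-i}(z_i)\|\le C^{i+1}N_j$.
\end{lemma}

\begin{proof}
In orthonormal frames whose first vectors are parallel to the $v_k$, the
matrices $Df(z_k)$ are upper triangular. Let $\mu_k$ be the modulus of the
lower right entry of $Df^{k-i}(z_i)$. Multiplying out,
$$\|Df^{j-i}(z_i)\|\le C\Big(\frac{N_j}{N_i}
+\sum_{k=i}^{j-1}\mu_k\frac{N_j}{N_{k+1}}+\mu_j\Big),\qquad
\mu_k\le C\min\Big\{C^{k-i},(Cb)^{k-i}\frac{N_i}{N_k}\Big\}.$$
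The second bound on $\mu_k$ gives (b). The geometric mean of the two bounds,
with weights $1-\theta$ and $\theta$, gives
$\mu_k\le C2^{i-k}(N_i/\underline N)^\theta$, and (a) follows.
\end{proof}

\begin{lemma}\label{dist}
Let $z(t)$ be a $C^1$ path on a subinterval of $[-r,r]$, with $z(0)=z$ and
$|\dot z(t)-\dot z(0)|\le2r$. Let $\mu\in\{0,1\}$ and
$z_j(t)=f_{a+\mu t}^j(z(t))$. Suppose that $\mu+|\dot z_j(0)|\le CN_j$ for
$j\le n$. If $n\ge1$ and $rn\Omega_n(v)$ is small enough, then
$$|\dot z_j(t)-\dot z_j(0)|\le Crn\Omega_n(v)N_j\qquad(j\le n).$$
\end{lemma}

\begin{proof}
Put $\delta_j=\dot z_j(t)-\dot z_j(0)$, and assume inductively that
$|\delta_i|\le N_i$ for all $t$ and all $i<j$. Then
$|\mu t|+|z_i(t)-z_i|\le CrN_i$, so $\delta_{i+1}=Df(z_i)\delta_i+O(rN_i^2)$.
By Lemma \ref{norm}(a), both $\|Df^j(z)\|$ and
$\|Df^{j-i-1}(z_{i+1})\|N_i^2$ are at most $C\Omega_n(v)N_j$. Summing over $i$
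gives the stated bound on $\delta_j$, which is less than $N_j$.
\end{proof}

\subsection{Straightening the contracting directions}
A unit vector $v$ at $z$ is \emph{expanding up to time $n$} if
$N_j\ge\kappa^j$ for $1\le j\le n$.

\begin{prop}\label{straight}
There is a change of coordinates $(x,y)\mapsto(X(a,x,y),y)$ with
$\|X-x\|_{C^2}\le Cb$ after which the following holds. Let $v$ at $z$ be
expanding up to time $n$, let $z'$ be on the vertical through $z$, and let
$\tau$ be a horizontal unit vector at $z'$. Then there is $\lambda\ge1$ such
that for $1\le j\le n$:

{\rm (a)} $|Df^j(z')e|\le(Cb)^j$, and hence $|z_j'-z_j|\le(Cb)^j$;

{\rm (b)} $|Df^j(z')\tau|=(1+O(b))\lambda N_j$.
\end{prop}

\begin{proof}
For the construction use the Euclidean norm. Put $M_j=Df^j(z)$ and
$s_j=-\langle w_j,M_je\rangle/|w_j|^2$. Then $s_0=0$,
$M_j(s_j,1)=\det M_j\cdot w_j^\perp/|w_j|^2$, and
$$s_{j+1}-s_j=-\det M_j\,
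\frac{\langle w_{j+1},Df(z_j)w_j^\perp\rangle}{|w_j|^2|w_{j+1}|^2}.$$
Take a smooth function $\chi$ equal to $0$ on $[0,1/8]$ and to $1$ on
$[1/4,\infty)$. Define a function of $(a,z)$ by
$$s=\sum_{j\ge0}\chi(\kappa^{-j}|w_j|)\,\chi(\kappa^{-j-1}|w_{j+1}|)\,
(s_{j+1}-s_j).$$
For $j\ge1$ the $j$th term has $C^2$ norm at most $(Cb)^j$. Indeed,
$\det M_j$ has this bound, and the other factors have $C^2$ norm at most $C^j$
on the support of the cutoffs. The term $j=0$ is $O(b)$ in $C^2$ because
$Df\,e$ is. So $\|s\|_{C^2}\le Cb$. If $|w_i|\ge\kappa^i/4$ for all $i\le j$,
where $j\ge1$, then $|s-s_j|\le(Cb)^j$, and therefore
\begin{equation}\label{contr}
|M_j(s,1)|\le(Cb)^j.
\end{equation}
Let $X$ be the abscissa at which the integral curve of $(s,1)$ through $z$
meets $\{y=0\}$. Then $\|X-x\|_{C^2}\le Cb$, and the new coordinates turn
$(s,1)$ into $e$. They change vectors by a relative error $O(b)$.

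It thus suffices to argue in the old coordinates, assuming
$N_j\ge\kappa^j/2$. Let $z'$ be on the integral curve through $z$, and let
$\tau=(1,\tau_y)$ with $|\tau_y|\le2$. Write $v=(v_x,v_y)$ and
$\delta_i=v_xDf^i(z')\tau-v_i$. By \eqref{form}, $\delta_1=O(b)$. Assume
inductively that \eqref{contr} holds on the whole curve at the times
$1\le i<j$. Then $|z_i'-z_i|\le(Cb)^i$, so
$\delta_{i+1}=Df(z_i)\delta_i+O((Cb)^i)$. Lemma \ref{norm}(b) gives
$$|\delta_j|\le CbN_j+\sum_{i\ge1}C^{i+2}(Cb)^iN_j\le CbN_j.$$
This is (b), with $\lambda=1/|v_x|$. Taking $\tau=h$ we get
$D_j(z')\ge\kappa^j/4$ on the whole curve. So \eqref{contr} holds at time $j$,
with a constant that does not depend on the induction.
\end{proof}

\noindent{\bf From now on we use these coordinates.} Formula \eqref{form}
remains valid in the $C^2$ norm, and $f$ is an embedding on
$R=[-1.4,1.4]\times[-1,1]$.

\subsection{Invariant manifolds}\label{manifolds}
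Let $P$ and $Q$ be the fixed saddles near $(1/2,0)$ and $(-1,0)$. Let
$x^-(a)$ be the abscissa of $Q$. By Proposition \ref{straight}, the vertical
through $Q$ lies in $W^s(Q)$. Horizontal segments near $Q$ are expanded, so
every point whose orbit stays near this vertical lies on it. Define
$x^+(a)\approx1$ by $F(x^+,0)=x^-$. Proposition \ref{straight} applies to
$(x^+,0)$ as well, and we obtain
\begin{equation}\label{sides}
F(x^\pm,y)=x^-\quad\text{for all }y,\qquad
\{x=x^\pm\}\subset W^s(Q),\qquad\Lambda\subset\{x^-\le x\le x^+\}.
\end{equation}
In the same way there are verticals $\{x=\hat x^\pm\}\subset W^s(P)$ with
$\hat x^\pm\approx\pm1/2$ and $F(\hat x^\pm,y)=\hat x^+$. Comparing with the
quadratic map, $x^+=(1+\sqrt{1+4a})/(2a)+O(b)$ in the $C^1$ norm. Hence
\begin{equation}\label{speed}
x^+=1-(a-2)/3+O(b),\qquad dx^+/da=-1/3+O(\sqrt b).
\end{equation}

Put $J_+=[-0.9,0.98]$ and $J_-=[-1.2,0.98]$. The inverse branch
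$\pm\sqrt{(1-x)/2}$ maps $J_\pm$ into its interior, and its iterates converge
uniformly to a fixed point. We apply the unstable manifold theorem with
parameters, followed by a bounded number of iterations. It shows that the
points over $J_\pm$ having an infinite backward orbit in $\{\pm x>0\}$ form a
graph
$$\Gamma_\pm=\{y=\omega_\pm(a,x),\ x\in J_\pm\},\qquad
\|\omega_\pm\|_{C^2}\le Cb,$$
with $\Gamma_+\subset W^u(P)$ and $\Gamma_-\subset W^u(Q)$. Let $\Gamma_\pm'$
be the part of $f(\Gamma_\pm\cap\{\pm x<0\})$ over $[-0.6,0.6]$. It is also a
graph of $C^2$ norm $O(b)$. It is disjoint from $\Gamma_\pm$ because $f$ is
injective on $R$.

Write $W^u=W^u(P)\cup W^u(Q)$. In a hyperbolic set no nonzero vector tends to
zero in both time directions. Therefore
\begin{equation}\label{notan}
W^u\text{ is nowhere tangent to }W^s(Q)\quad\text{if }a>a^*.
\end{equation}

\subsection{Records}
A horizontal vector $v$ is an \emph{$m$-record} if $v=Df^m(z')u$ for some $z'$
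and $u$ with $|Df^j(z')u|\le2|v|$ for $0\le j\le m$. The next lemma shows that
curves made of records are flat and move slowly with the parameter.

\begin{lemma}\label{flat}
Let $z(a,t)$ be $C^2$, $z_j=f_a^j(z(a,t))$ and $\tau_j=\partial_tz_j$. Let
$k\ge1$. Suppose that at some $(a,t)$ we have $|\tau_0|=1$,
$|\partial_az|+|\partial_t^2z|\le M$, and $|\tau_j|\le4|\tau_k|$ for $j\le k$.
Then $z_k$ locally describes a graph $y=\gamma(a,x)$, and at that point
$$|\gamma_x|\le Cb,\qquad|\gamma_{xx}|+|\gamma_a|\le Cb+(Cb)^kM.$$
\end{lemma}

\begin{proof}
All derivatives of $G$ are $O(b)$. So the second component of $\tau_k$ is
$O(b|\tau_{k-1}|)$, which gives the first bound. For the same reason,
\begin{align*}
\tau_{j+1}\wedge\partial_t\tau_{j+1}
&=\det Df(z_j)\,(\tau_j\wedge\partial_t\tau_j)+O(b|\tau_j|^3),\\
\tau_{j+1}\wedge\partial_az_{j+1}
&=\det Df(z_j)\,(\tau_j\wedge\partial_az_j)+O(b|\tau_j|).
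\end{align*}
Sum these recursions, and use
$|\gamma_{xx}|=|\tau_k\wedge\partial_t\tau_k|/|\tau_k|^3$ and
$|\gamma_a|=|\tau_k\wedge\partial_az_k|/|\tau_k|$.
\end{proof}

\section{Critical vectors}

\subsection{Good parameters}
For a nonzero vector $v$ at $z$ put
$$d(v)=\frac{|DF(z)v|}{|v|},\qquad
p(v)=\min\big\{j\ge1\colon|Df^j(z)v|\ge\max\{1.1,d(v)^{-1/2}\}\,|v|\big\},$$
with $p(v)=\infty$ if there is no such $j$. If $v$ is horizontal, then
$d(v)=|g_a'(x)|+O(b)$. If $d(v)\ge1.1$, then $p(v)=1$.

The \emph{free times} of a point $z$ are $n_0=0$ and
$n_{k+1}=n_k+p(w_{n_k})$, as long as these are finite. At a free time $n$ we
have $D_n\ge D_j$ for all $j\le n$, so $w_n$ is horizontal and is an
$n$-record. The \emph{height} of $z$ is
$$H(z)=\inf\{D_n\colon n\text{ is a free time of $z$ and }
d(w_n)<D_n^{-\alpha}\}\in[1,\infty].$$

For $L\ge1$ let $m(L)=\lfloor40\log L/\log(1/b)\rfloor$. Since $b$ is small,
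\begin{equation}\label{mL}
C^{m(L)}\le L^{\theta/2},\qquad m(L)\le n\quad\text{if }L\le C^{n+1}.
\end{equation}

\begin{definition}
Let $L\ge2$. A vector $v$ is \emph{$L$-critical} if it is an $m(L)$-record and
$d(v)\le2L^{-2/3}$. A parameter is \emph{$L_*$-good} if $H(fz)\ge L$ whenever
$2\le L\le L_*$ and there is an $L$-critical vector at $z$. It is \emph{good}
if it is $L_*$-good for all $L_*$.
\end{definition}

An $L$-critical vector is $L'$-critical for $2\le L'\le L$. Fix a large
constant $L_0$. By the next lemma, every $a\in A$ is $L_0$-good.

\begin{lemma}\label{cheb}
Suppose that $2\le L\le L_0$ and there is an $L$-critical vector at $z$. Then
along the orbit of $fz$ we have $d(w_j)\ge1.2$ for all $j$ before the first
time at which $D_j\ge L$.
\end{lemma}

\begin{proof}
Consider $g(x)=1-2x^2$, and $x=\sin\phi$ with $0<|x|\le L^{-2/3}/2<1/3$.
Suppose that $|g^kx|=|\cos2^k\phi|\le1/3$ for some $k\ge1$. Then
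$2^k|\phi|\ge1.2$, so
$$|(g^k)'(x)|=\frac{2^k|\sin2^k\phi|}{\cos\phi}
\ge\frac1{|\phi|\cos\phi}\ge\frac1{|x|},\qquad
|(g^{k-1})'(gx)|\ge\frac1{4x^2}\ge L^{4/3}.$$
Thus $|(g^j)'(gx)|$ grows by a factor at least $4/3$ at each step until it
reaches $L^{4/3}>1.25L$. The same is true for $x=0$. The number of steps is
bounded in terms of $L_0$, so the lemma follows by continuity as $b\to0$.
\end{proof}

\subsection{Recovering expansion}

\begin{prop}\label{recover}
Let $a$ be $L_*$-good, where $L_*\ge L_0$.

{\rm (a)} Let $v$ be a unit vector with $d=d(v)>0$, and put
$\bar d=\min\{d,1\}$. Suppose that $d\ge1.1$, or that $v$ is $L$-critical for
$L=(2/d)^{3/2}\le L_*$. Then $p=p(v)$ satisfies
$$p\le C(1+\log^2\bar d),\qquad N_k\ge\bar d^2N_i\ \ (i\le k\le p),\qquad
\Omega_p(v)\le C\bar d^{-1.05}.$$

{\rm (b)} Let $2\le L\le L_*^2$ and $H(z)\ge L$. Then $z$ has a first free
time $T$ with $D_T\ge L$, and
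$$T\le C_1\log^2L,\qquad D_k\ge D_i^{1-2\alpha}\ \ (i\le k\le T),\qquad
\Omega_T(h)\le CD_T^{1+0.55\alpha}.$$
\end{prop}

\begin{proof}
We prove (a) for $L\le L_0$ directly, and for $L>L_0$ from (b) at the same
level $L$. We prove (b) at level $L$ from (a) at levels at most
$\max\{L_0,L^{2\alpha}\}$. This closes an induction on the level.

\medskip\noindent{\it Proof of {\rm(a)}.}
The case $d\ge1.1$ is trivial, so let $d<1.1$. Let $v$ be based at $z$, and
let $D_j$ and $T$ refer to $fz$. We have $H(fz)\ge L$, and $D_j\ge1$ for
$j\le T$ by Lemma \ref{cheb} or by (b). Since $v_1=\pm dh+O(b)e$, Proposition
\ref{straight}(a) gives
\begin{equation}\label{split}
|N_j-dD_{j-1}|\le b^{j/2}\qquad(1\le j\le T+1).
\end{equation}
As $dD_T\ge2^{3/2}d^{-1/2}$, it follows that $p\le T+1$. By the definition of
$p$, $N_i\le11\bar d^{-1/2}$ for $i\le p$.

If $L\le L_0$, then $T\le C$. Moreover $d\le N_1\le\dots\le N_p$ by Lemma
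\ref{cheb} and \eqref{split}. The three estimates follow.

Let $L>L_0$, so that $d$ is small. Then $p\le2C_1\log^2L$. Let $q$ be the
least integer with $b^{q/2}\le d/2$. Then $10^q\le d^{-\theta}$, and in
particular $q\le T$. For $q\le j\le T+1$ the ratio $N_j/(dD_{j-1})$ lies in
$[1/2,3/2]$. For $j\le q$ we have $10^{-q}N_q\le N_j\le10^q$. So
$N_k\ge d^{1+\theta}/2$ for all $k\le p$, and for $i\le k\le p$,
$$N_i\le d^{-\theta}\quad\text{if }i\le q,\qquad
N_i/N_k\le3D_{i-1}^{2\alpha}\le4d^{-3\alpha}\quad\text{if }i\ge q.$$
In both cases $N_i/N_k\le d^{-2}$ and $N_i(N_i/N_k)^{1+\theta}\le d^{-1.05}$.

\medskip\noindent{\it Proof of {\rm(b)}.}
Let $n$ be a free time with $D_n<L$, and let $d=d(w_n)$. Then
$d\ge D_n^{-\alpha}$. If $d<1.1$, then $w_n$ is $L'$-critical for
$L'=(2/d)^{3/2}$ by \eqref{mL}, and $L'\le\max\{L_0,L^{2\alpha}\}$. So (a)
applies to $w_n$ in every case. The next free time $n'$ exists, and
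$D_{n'}\ge e^\gamma D_n$, where $\gamma=\log\max\{1.1,d^{-1/2}\}$. Hence $T$
exists, and the numbers $\gamma$ for the free times before $T$ sum to at most
$2\log L$.

If $d\ge1.1$ or $L'\le L_0$, then $n'-n\le C_0\gamma$, where $C_0$ does not
depend on $C_1$. Otherwise $\log L'\le4\gamma$ and $\log L'\le2\alpha\log L$,
so $n'-n\le16\alpha C_1\gamma\log L$. Therefore
$$T\le2\log L\cdot\max\{C_0,16\alpha C_1\log L\}\le C_1\log^2L,$$
provided $C_1\ge3C_0$.

Finally let $i\le k\le T$, and take consecutive free times $n\le k\le n'$.
Since $D_n\ge D_i$ for $i\le n$, we may assume that $i\ge n$ and
$D_i\ge D_n$. By (a), $D_k\ge D_n^{-2\alpha}D_i\ge D_i^{1-2\alpha}$, and
\[D_i^{2+\theta}D_k^{-1-\theta}\le CD_n\bar d^{-1.05}
\le CD_{n'}\bar d^{-0.55}\le CD_T^{1+0.55\alpha}.\qedhere\]
\end{proof}

Applying (b) also at the levels $\exp\sqrt{j/C_1}\le L$, we obtain
\begin{equation}\label{stretch}
D_j\ge C^{-1}e^{\sqrt j/C}\qquad(j\le T).
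\end{equation}

\subsection{Position of critical vectors}
Critical vectors lie close to a few vertical tangencies of $W^u(Q)$, which
depend smoothly on $a$. This statement involves no parameter exclusion.

\begin{prop}\label{guides}
For each $L\ge b^{-1/2}$ there are at most $L^{5\theta}$ triples $(I,\xi,c)$,
called \emph{guides of level $L$}, with the following properties. Here
$I\subset A$ is an interval and $\xi,c$ are $C^1$ functions on $I$.

{\rm (a)} $|\dot\xi|\le L^\theta$ and $|c-1|+|\dot c|\le Cb$. For each
$a\in I$, $W^u(Q)$ has a vertical tangent at a point of abscissa $c(a)$.

{\rm (b)} If $f_a$ has an $L$-critical vector at $z=(x,y)$, then some guide
satisfies
$$I\supset A\cap[a-L^{-2\theta},a+L^{-2\theta}],\qquad
|x-\xi(a)|\le L^{-2/3},\qquad|F(z)-c(a)|\le L^{-1.3}.$$
\end{prop}

\begin{proof}
Put $m=m(L)\ge20$, $z_j(a,t)=f_a^j(t,\omega_-(a,t))$ and
$\tau_j=\partial_tz_j$. Let $v$ be an $L$-critical unit vector at $z$ for the
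parameter $a_1$, with preimages $v_{-j}$ as in the definition of a record.

\medskip\noindent{\it Step 1. Sliding to $W^u(Q)$.}
As in Pliss's lemma, choose $k\in[0,m]$ minimizing $20^{-k}|v_{-k}|$. Then
$200^{-k}\le2\cdot20^{-m}$, so $k\ge m/2$. Moreover
$|v_{-k+j}|\ge20^{-j}|v_{-k}|$ for $j\le k$. If the base point of $v_{-k}$ has
abscissa greater than $0.9$, replace $k$ by $k-1$. In either case
$u=v_{-k}/|v_{-k}|$ is expanding up to time $k$, and its base point $z'$ has
abscissa $t_1\in[x^-,0.9]$.

Apply Proposition \ref{straight} to $z'$ and $z_0(a_1,t_1)$. At $(a_1,t_1)$ we
get $|z_j-z_j'|\le(Cb)^j$ for $1\le j\le k$, and $|\tau_j|\le3|\tau_k|$ for
$0\le j\le k$. Also
$$\tau_{j+1}\wedge u_{j+1}=\det Df(z_j)\,(\tau_j\wedge u_j)
+O(100^j|z_j-z_j'|),$$
so $|\tau_k\wedge u_k|\le C^mb^{k-1}\le L^{-10}$. Since $|\tau_k|$ and $|u_k|$
are at least $1/3$, we conclude that
\begin{equation}\label{close}
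|z_k(a_1,t_1)-z|\le L^{-2},\qquad d(\tau_k)\le2L^{-2/3}+L^{-2}.
\end{equation}

\noindent{\it Step 2. Continuation.}
Put $\delta=L^{-\theta}$. Let $(a_0,t_0)$ be a point of $\delta^2\mathbb Z^2$
nearest to $(a_1,t_1)$, and set
$$I=A\cap[a_0-2\delta^2,a_0+2\delta^2],\qquad B=I\times[t_0-\delta,t_0+\delta].$$
We have $C^m\delta\le L^{-\theta/2}\ll1$. So on $B$, $|x_k|$ is small and
$|\tau_j|\le4|\tau_k|$ for $j\le k$. By Lemma \ref{flat}, $z_k$ describes
graphs $y=\gamma(a,x)$ on which $\phi(a,x)=F_a(x,\gamma(a,x))$ satisfies
$$\phi=1-ax^2+O(b),\quad\phi_x=-2ax+O(b),\quad\phi_{xx}=-2a+O(b),\quad
\phi_a=-x^2+O(b).$$
Regard $\phi_x=\partial_tx_{k+1}/\partial_tx_k$ as a function on $B$. Its
$t$-derivative has modulus at least $3/4$, and its $a$-derivative has modulus
at most $C^m$. By \eqref{close}, its modulus at $(a,t_1)$ is at most
$3L^{-2/3}+3C^m\delta^2\le\delta/4$. So for each $a\in I$ it has a unique zero
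$t(a)$, and $|\dot t|\le C^m$.

Put $\xi(a)=x_k(a,t(a))$ and $c(a)=\phi(a,\xi(a))$. Then $\xi=O(b)$ and
$\dot c=\phi_a(a,\xi)$, which gives (a). Part (b) follows from \eqref{close}
and $3\le|\phi_{xx}|\le5$. The guide depends only on $(k,a_0,t_0)$, and there
are at most $Cm\delta^{-4}\le L^{5\theta}$ such triples.
\end{proof}

\section{Parameter exclusion}

\subsection{Full density at the first bifurcation}
We use two estimates. The first says that critical orbits are slow to return
when $a$ is near $a^*$. The second is the only exclusion estimate in the paper.

\begin{prop}\label{start}
Let $0<\varepsilon\le b$ and $a\in[a^*-\varepsilon,a^*]$. If there is an
$L$-critical vector at $z$, then $H(fz)\ge\min\{L,(C\varepsilon)^{-1}\}$.
\end{prop}

\begin{prop}\label{exclude}
Let $L$ be large, depending on $b$. Let $c$ be a $C^1$ function on an interval
$I\subset A$ with $|c-1|\le\sqrt b$ and $|\dot c|\le\sqrt b$. Let $E$ be the
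set of $L$-good $a\in I$ for which some $z=(x,y)\in S$ satisfies
$$|x-c(a)|\le L^{-1.3},\qquad L\le H(z)<2L.$$
Then $|E|\le(|I|+L^{-1})L^{-\alpha/4}$.
\end{prop}

We first deduce the density of good parameters. Suppose that
$a\in[a^*-\varepsilon,a^*]$ is not good. Let $H_*$ be the infimum of $H(fz)$
over all $z$ carrying an $L'$-critical vector for some $L'>H(fz)$. Then $a$ is
$H_*$-good, and $H_*\ge(C\varepsilon)^{-1}$ by Proposition \ref{start}. Let
$L$ be the power of $2$ with $L\le H_*<2L$. Some $z$ carries an $L$-critical
vector and has $L\le H(fz)<2L$. So $a$ belongs to the set $E$ of some guide of
level $L$, restricted to $[a^*-\varepsilon,a^*]$. For small $\varepsilon$, the
parameters in $[a^*-\varepsilon,a^*]$ that are not good therefore have outer
measure at most
\begin{equation}\label{density}
\sum_{L=2^j\ge(C\varepsilon)^{-1}}L^{5\theta}(\varepsilon+L^{-1})L^{-\alpha/4}
\le C\varepsilon^{1+\alpha/5}.
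\end{equation}
Let $\Delta_0\subset[a^*-\varepsilon_0,a^*]$ be the complement of a Borel hull
of the parameters that are not good, with $\varepsilon_0$ as in Lemma
\ref{hole} below. The set $\Delta$ will be $\Delta_0$ minus two null sets, so
\eqref{density} proves part (a) of the theorem.

\subsection{Proof of Proposition \ref{start}}
By Lemma \ref{cheb} we may assume $L>L_0$. Put $\eta=x^+-F(z)$. We claim that
\begin{equation}\label{eta}
\eta\le\max\{\varepsilon,2L^{-1.3}\}.
\end{equation}
Suppose that $\eta>2L^{-1.3}$. By \eqref{form} and \eqref{speed},
$\eta\le Cb+CL^{-4/3}\le Cb+\eta/2$, so $\eta\le Cb$. Define $L'$ by
$\eta=2(L')^{-1.3}$. Then $b^{-1/2}\le L'<L$, and our vector is
$L'$-critical. Proposition \ref{guides} gives a guide of level $L'$, defined on
$[a,a+6\eta]$, with $\eta/2\le x^+(a)-c(a)\le3\eta/2$. The derivative of
$x^+-c$ lies in $[-1/2,-1/4]$, so this function vanishes at some
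$a'\in[a+\eta,a+6\eta]$. At that parameter $W^u(Q)$ is tangent to $W^s(Q)$.
By \eqref{notan}, $a'\le a^*$. Hence $\eta\le\varepsilon$, which proves
\eqref{eta}.

Now let $x_j$ and $D_j$ refer to the orbit of $fz$, and put $t_j=x_j-x^-$. If
$\eta\le0$, then $t_j\le0$ for all $j\ge1$, and $H(fz)=\infty$. Otherwise
$0<t_1\le5\eta$. By \eqref{sides}, $\partial_yF(x^-,y)=0$. So while
$t_j\le1/10$, the ratios $t_{j+1}/t_j$ and $D_{j+1}/D_j$ are both at least
$3$, and both equal $\partial_xF+O(t_j)$. The $t_j$ grow geometrically. Thus
$D_j\ge(C\eta)^{-1}$ at the first $j\ge1$ with $t_j>1/10$. At all earlier
times $d(w_j)\ge3$. So $H(fz)\ge(C\eta)^{-1}$, and \eqref{eta} finishes the
proof because $L_0$ is large. \qed

\subsection{Parameter dependence}

\begin{lemma}\label{transv}
Let $a,z,T$ be as in Proposition \ref{recover}{\rm(b)}, with
$|x-1|\le2\sqrt b$. Let $z$ move with the parameter at a speed
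$|\dot z|\le2\sqrt b$, and write $\dot z_j=\frac d{da}f_a^j(z(a))$. Then
$|\dot z_j|\le CD_j$ for $j\le T$. If $T\ge n_*$, then $|\dot x_T|\ge D_T/5$.
\end{lemma}

\begin{proof}
Lemma \ref{norm}(a) and Proposition \ref{recover}(b) give
$\|Df^{j-i}(z_i)\|\le CD_jD_i^{-1/2}$. For $n\le j$,
$$\dot z_j=Df^{j-n}(z_n)\dot z_n
+\sum_{i=n+1}^jDf^{j-i}(z_i)\,\partial_af(z_{i-1}).$$
Taking $n=0$ and using \eqref{stretch} gives the first claim. Now take
$n=n_*$. As $b\to0$, the first $n$ iterates approach the orbit
$1,-1,-1,\dots$ of $1-2x^2$. So $w_n\to-4^nh$ and
$\dot z_n\to-\frac13(4^n-1)h$, and hence $|\dot z_n-w_n/3|\le1$. Therefore
$$|\dot z_T-w_T/3|\le CD_T\sum_{i=n_*}^TD_i^{-1/2}\le D_T/10,$$
if $n_*$ is large, by \eqref{stretch}. The vector $w_T$ is horizontal, so the
second claim follows.
\end{proof}

\subsection{Proof of Proposition \ref{exclude}}
For each $a\in E$ choose a point $z$ as in the statement. Let $n$ be its free
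time with $D_n=H(z)$. Proposition \ref{recover}(b) at level $H(z)$ gives
$$\log_{10}L\le n\le C\log^2L,\qquad\Omega_n(h)\le CL^{1+0.55\alpha},\qquad
D_j\ge1\ \ (j\le n).$$
Since $d(w_n)<L^{-\alpha}$, the vector $w_n$ is $L^{3\alpha/2}$-critical. So
some guide of that level satisfies $|x_n-\xi(a)|\le L^{-\alpha}$. Sort the
parameters in $E$ according to $n$ and this guide. There are at most
$CL^{5\theta}\log^2L$ classes.

Put $r=L^{-1-0.6\alpha}$. We claim that no two parameters $a,a'$ in one class
satisfy
$$rL^{-0.3\alpha}\le|a-a'|\le r.$$
Suppose that they do, and let $z=(x,y)$ and $z'=(x',y')$ be their points. Then
$$|x-x'|\le\sqrt b\,|a-a'|+2L^{-1.3}\le2\sqrt b\,|a-a'|.$$
Move along the straight path from $(a,x,y)$ to $(a',x',y)$. Since
$rn\Omega_n(h)\to0$ as $L\to\infty$, Lemmas \ref{transv} and \ref{dist} give
$|\dot x_n|\ge L/6$ on the whole path. By Proposition \ref{straight}(a),
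passing from $(x',y)$ to $z'$ changes the $n$th iterate under $f_{a'}$ by at
most $(Cb)^n\le L^{-1}$. Hence
$$|x_n-x_n'|\ge L^{-0.9\alpha}/6-L^{-1}.$$
But the two parameters share a guide, so
$|x_n-x_n'|\le2L^{-\alpha}+L^\theta r\le3L^{-\alpha}$. This contradiction
proves the claim.

Thus each class meets each interval of length $r$ in a set of diameter at most
$rL^{-0.3\alpha}$. Summing,
$$|E|\le(|I|+r)L^{-0.3\alpha}\cdot CL^{5\theta}\log^2L
\le(|I|+L^{-1})L^{-\alpha/4}.\eqno\qed$$

\section{Dynamics of Lebesgue typical points}

Call a point $z$ \emph{unstable} if $\sup_jD_j(z)=\infty$. Part (b) of the
theorem follows from two propositions.

\begin{prop}\label{null}
For each $a\in\Delta_0$, the unstable points of $\Lambda$ form a null set.
\end{prop}

\begin{prop}\label{fubini}
For each $z\in S$ and almost every $a\in\Delta_0$, some iterate of $z$ under
$f_a$ is unstable.
\end{prop}

Indeed, the set of pairs $(a,z)$ such that some iterate of $z$ is unstable is
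Borel. By Fubini's theorem, for almost every $a\in\Delta_0$, almost every
point of $\Lambda$ has an unstable iterate. Since $f$ is an embedding on
$R\supset\Lambda$, Proposition \ref{null} shows that $\Lambda$ is null.

\subsection{Growth to a fixed size}
The \emph{width} of a set is the length of its projection to the $x$-axis. A
curve of width $\ell\le1$ is \emph{admissible} if it is a graph $y=\gamma(x)$
with $|\gamma'|,|\gamma''|\le1$ whose tangent vectors are
$m(\ell^{-2})$-records.

\begin{lemma}\label{growth}
There is $\ell_0>0$ such that the following holds for every good $a$. An
admissible curve of width $\ell\le\ell_0$ contains arcs with disjoint
interiors and total width at least $(1-\ell^{1/50})\ell$, each of which has an
iterate $f^p$ with these properties:

{\rm (a)} the image of the arc is admissible, of width at least $1.05\ell$;

{\rm (b)} the ratio of the values of $dx_p/dx$ at any two points of the arc is
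at least $1-\ell^{1/50}$;

{\rm (c)} if the two endpoints are moved vertically by at most $\ell^{10}$,
their images are still at distance at least $1.05\ell$.
\end{lemma}

\begin{proof}
On the curve, $d=|\phi'|$, where $\phi(x)=F(x,\gamma(x))$. If
$d\ge\ell^{1/2}$ at the midpoint, take the whole curve as the only arc.
Otherwise the curve is near $x=0$, so $3\le|\phi''|\le5$ and
$d\le2\ell^{1/2}$ on it. In that case cut it into arcs of width between
$\ell^{1.2}$ and $2\ell^{1.2}$, and discard those with $d<\ell^{1.1}$ at the
midpoint. The total width discarded is at most $C\ell^{1.1}$.

Consider a remaining arc, of width $r$. Let $v$ be the unit tangent vector at
its midpoint, $d=d(v)$ and $p=p(v)$. Since $(2/d)^{3/2}\le\ell^{-2}$,
Proposition \ref{recover}(a) applies to $v$. In both cases
$$rp\,\Omega_p(v)\le Cr\bar d^{-1.06}\le C\ell^{0.03}.$$
By Lemma \ref{dist}, the tangent vectors along the arc satisfy
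$|\dot z_j-v_j|\le C\ell^{0.03}N_j$ for $j\le p$. This gives (b). The image has
width $(1+O(\ell^{0.03}))rN_p\le1$. In the first case $rN_p\ge1.1\ell$, and in
the second $rN_p\ge\ell^{0.95}/2$. We have $N_p\ge N_j$ for $j\le p$, and
$N_p\ge1.1$. So the tangent vectors of the image are
$(m(\ell^{-2})+p)$-records, and Lemma \ref{flat} completes (a).

For (c), add to $\gamma$ on each half of the arc a multiple of the squared
distance to the midpoint, so that the arc ends at the two moved points. The
coefficients are at most $\ell^7$, and Lemma \ref{dist} applies as before.
\end{proof}

\subsection{A hole}

\begin{lemma}\label{hole}
There is $\varepsilon_0\in(0,b]$ such that for each
$a\in[a^*-\varepsilon_0,a^*]$:

{\rm (a)} every continuum in $\Lambda$ has width less than $\ell_0$;

{\rm (b)} there is $\sigma_0>0$ such that every graph of slope at most $1$ and
width at least $\ell_0$ lies outside $\Lambda$ over a set of abscissas of
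measure at least $\sigma_0$.
\end{lemma}

\begin{proof}
Write $\Gamma_+$ and $\Gamma_+'$ over $[-0.6,0.6]$ as graphs $\gamma_0$ and
$\gamma_1$. Let $c_t$ be the maximum of $F$ on the graph of
$(1-t)\gamma_0+t\gamma_1$. It is attained at a nondegenerate interior critical
point. There $\partial_yF\ne0$, since otherwise $DF=0$. Hence
$dc_t/dt=(\gamma_1-\gamma_0)\partial_yF\ne0$, and $c_0\ne c_1$.

Both $c_0$ and $c_1$ equal $1+O(b)$. By \eqref{speed} they exceed $x^+$ at
$a=2+\sqrt b$. By \eqref{notan} they differ from $x^+$ for all $a>a^*$. So at
$a^*$ both are at least $x^+$, and one of them is larger. Consequently, for
$a$ near $a^*$, $W^u(P)$ contains a point $z$ with $x>x^+$.

Fix $k$ such that $z_{-n}$ is near $P$ for all $n\ge k$. By Proposition
\ref{straight}(a), $f^n$ maps the vertical through $z_{-n}$ to within
$10^k(Cb)^{n-k}$ of $z$. For large $n$ this vertical misses $\Lambda$. So does
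a thin vertical strip $V$ around it, near $x=1/2$.

There is $n$, depending only on $\ell_0$, such that the $n$th iterate of
$1-2x^2$ maps every subinterval of $[-1,1]$ of length $\ell_0/2$ onto
$[-1,1]$. Since $b$ is small, a connected set of width at least $\ell_0$
either projects onto an interval of length $\ell_0/8$ outside $[x^-,x^+]$, or
has an image under $f^n$ that crosses $V$. This gives (a). It also gives (b),
because $f^n$ is Lipschitz.
\end{proof}

\subsection{Proof of Proposition \ref{null}}
The \emph{loss} of a graph is the proportion of abscissas over which it lies
outside $\Lambda$. Let $\ell_k=1.05^{-k}\ell_0$, and let $\rho_k$ be the
infimum of the losses of admissible curves of width at least $\ell_k$. Lemma
\ref{hole} gives $\rho_0>0$, and Lemma \ref{growth} gives
$\rho_{k+1}\ge(1-\ell_k^{1/50})^2\rho_k$. So all admissible curves have loss
at least some $\rho>0$.

Let $z\in\Lambda$ be unstable. There are arbitrarily large $n$ with
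$D_n\ge D_j$ for all $j\le n$. Let $J$ be the horizontal segment of length
$C^{-n}$ centered at $z$. If $C$ is large, then $|Df^jh-w_j|\le1/10$ on $J$
for $j\le n$. So the tangent vectors of $f^nJ$ are $n$-records, and its width
is between $C^{-n}/2$ and $1$. By Lemma \ref{flat} and \eqref{mL}, $f^nJ$ is
admissible. The distortion of $f^n$ on $J$ is at most $2$, so $J$ has loss at
least $\rho/2$. Hence $z$ is not a density point of $\Lambda$ in its
horizontal line. The Lebesgue density theorem on each line and Fubini's
theorem finish the proof. \qed

\subsection{Proof of Proposition \ref{fubini}}
Fix $z$, and regard $z_n=f_a^nz$ as a function of $a$. Let $E_n$ be the set of
good parameters for which
$$|x_n-1|+|\dot x_n|\le\sqrt b/2,\qquad b^{-n/160}\le H(z_n)<\infty.$$
We have $|\ddot x_n|\le C^n$. Cut $A$ into equal intervals of length about
$bC^{-n}$. On each interval that meets $E_n$, apply Proposition \ref{exclude}
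with $c=x_n$ and all powers of two $L\ge b^{-n/160}/2$. For large $n$ these
intervals are longer than $L^{-1}$, so $|E_n|\le Cb^{\alpha n/640}$. By the
Borel--Cantelli lemma, it suffices to prove the following: if $a$ is good and
no iterate of $z$ is unstable, then $a\in E_n$ for infinitely many $n$.

Under this assumption, each $z_i$ has a last free time. Also $H(z_i)<\infty$,
by Proposition \ref{recover}(b). Define $i_0=0$ and $i_{k+1}=i_k+\nu_k+1$,
where $\nu_k$ is the last free time of $z_{i_k}$. Fix $k$, and write $i=i_k$,
$\nu=\nu_k$, $n=i_{k+1}$ and $w=Df^\nu(z_i)h$.

The vector $w$ is a $\nu$-record with $p(w)=\infty$. So Proposition
\ref{recover}(a) cannot apply to it. This means that $d(w)=0$ or
$m((2/d(w))^{3/2})\ge\nu+1$. In either case $w$ is $L$-critical for
$L=b^{-(\nu+1)/80}$. Hence $H(z_n)\ge L$, and Proposition \ref{recover}(b)
gives $\nu_{k+1}\ge\log_{10}L\ge2(\nu_k+1)$. This holds for every $k$, so
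$n\le2(\nu+1)$. Therefore
$$H(z_n)\ge b^{-n/160},\qquad d(w)\le2b^{n/240}.$$

Let $n$ be large. Then $x_{n-1}=O(b)$ and $x_n=1+O(b)$. Apply Lemma \ref{flat}
for $\nu$ iterates to the family $(a,t)\mapsto z_i(a)+th$, with $M=C^n$. Since
$(Cb)^\nu C^n\le b$, we get $\dot z_{n-1}=\lambda w/|w|+O(b)$ with
$|\lambda|\le C^n$. Hence
$$|\dot x_n|\le|\partial_aF(z_{n-1})|+C^nd(w)+Cb\le Cb,$$
and $a\in E_n$. \qed

\section{Transitivity}

Write $K=K_a$. It consists of the points of $\Lambda$ with an infinite
backward orbit in $R$. We prove the following two statements.

\begin{prop}\label{dense}
For each $a\in\Delta_0$, the set $W^u\cap W^s(Q)$ is dense in $K$.
\end{prop}

\begin{prop}\label{sard}
For almost every $a\in\Delta_0$, $W^u$ is transverse to $W^s(Q)$.
\end{prop}

They imply part (c). The curve $\Gamma_-\subset W^u(Q)$ crosses
$\{x=\hat x^+\}\subset W^s(P)$ transversally. By the inclination lemma, every
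transverse point of $W^u(P)\cap W^s(Q)$ is then a limit of transverse
homoclinic points of $Q$. So for almost every $a\in\Delta_0$, $K$ is the
closure of the set of transverse homoclinic points of $Q$. Such a closure is
always transitive, by the Birkhoff--Smale theorem; see \cite{N}. We define
$\Delta$ by removing from $\Delta_0$ the exceptional null sets of Proposition
\ref{sard} and of Section 5.

\subsection{Topology of $K$}

\begin{lemma}\label{cantor}
For $a\in\Delta_0$, every continuum in $K$ is a point.
\end{lemma}

\begin{proof}
Otherwise, by compactness, there is a continuum $Y\subset K$ of maximal
diameter $\ell>0$. All its iterates have diameter at most $\ell$. In
particular $Y=f(f^{-1}Y)$ has vertical extent at most $Cb\ell$, so its width
is $\ell$. By Lemma \ref{hole}, $\ell<\ell_0$.

Let $z,z'\in Y$ have extreme abscissas, and let $m=m(\ell^{-2})+1$. Then
$C^m\ell\ll1$ and $(Cb)^m\le\ell^{20}$. Let $J$ be the segment from $z_{-m}$
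to $z'_{-m}$, parametrized by $[0,1]$. For $j\le m$, the velocity of $f^jJ$ is
$z'_{j-m}-z_{j-m}+O(C^m\ell^2)$. So the tangent vectors of $f^mJ$ are
$m$-records. By Lemma \ref{flat}, $f^mJ$ is admissible, and it has the same
projection as $Y$.

Write $f^m=(F_m,G_m)$. On the ball of radius $10\ell$ about $z_{-m}$, the
gradient of $F_m$ is almost constant and has norm at least $1/2$. So each
point of $f^{-m}Y$ is joined to a point of $J$ by a level arc of $F_m$ of
length $O(\ell)$. Along this arc, $G_m$ varies at the rate
$|\det Df^m|/|\nabla F_m|\le(Cb)^m$. Thus $Y$ lies within vertical distance
$\ell^{10}$ of $f^mJ$. By Lemma \ref{growth}(c), some iterate of $Y$ has
diameter at least $1.05\ell$, a contradiction.
\end{proof}

The next lemma is a local form of the localization of $K$ in \cite{CLR}.

\begin{lemma}\label{between}
For one of the signs $s=\pm$, the part of $K$ over $[-0.6,0.6]$ lies in the
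closed region between $\Gamma_s$ and $\Gamma_s'$.
\end{lemma}

\begin{proof}
Over $J_-$, the set $f(R)$ consists of two disjoint pieces
$U_\pm\subset f(\{\pm x>0\})$. Each is a union of graphs over $J_-$, so one
lies above the other. Away from $x=0$, $f$ takes the upper side of a nearly
horizontal graph to the upper side of its image exactly when
$\det Df/\partial_xF>0$. This happens on exactly one half $\{sx>0\}$.
Replacing $y$ by $-y$ if necessary, assume that $U_s$ is the upper piece.

Suppose that $z\in K$ lies over $J_s$, strictly above $\Gamma_s\subset U_s$.
Then $z\in U_s$. So $z_{-1}$ lies in $\{sx>0\}$, over $J_s$, and strictly
above $\Gamma_s$. By induction the whole backward orbit lies in $\{sx>0\}$.
Hence $z\in\Gamma_s$, a contradiction. If $z\in K$ lies strictly below
$\Gamma_s'\subset U_{-s}$, then $z\in U_{-s}$. So $z_{-1}$ lies strictly above
$\Gamma_s$, which we have just excluded.
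\end{proof}

\subsection{Proof of Proposition \ref{dense}}
We first show that $K\cap W^s(Q)$ is dense in $K$. Let $z\in K$, and let $r>0$
be small. The image under $f^n$ of the horizontal line through $z_{-n}$ is
unbounded, so it contains an arc from $z$ to the boundary of the $r$-ball
about $z$, inside that ball. Let $Y$ be a Hausdorff limit of these arcs. It is
a nontrivial continuum containing $z$, and all its points have infinite
backward orbits in $R$. By Lemma \ref{cantor}, $Y\not\subset\Lambda$. So some
$f^nY$ meets $\{x<x^-\}$, and hence meets $\{x=x^-\}$. This gives a point of
$Y$ in $K\cap W^s(Q)$.

Now let $z\in K\cap W^s(Q)$, and let $J_0\subset W^s(Q)$ be a short arc
starting at $z$. It remains to show that $J_0$ meets $W^u$. Define arcs
$J_n\subset R$ starting at $z_{-n}$ as follows: cut $J_n$ at its first point
in $f(\partial R)$, if there is one, and pull it back to get $J_{n+1}$. By
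Lemma \ref{cantor}, $J_0\not\subset K$, so a cut is made at some step. The new
endpoint lies in $\partial R\cap\Lambda\subset\{|y|=1\}$, which is outside
$f(R)$. So for all large $n$, $J_n$ joins $z_{-n}$ to $\{|y|=1\}$.

Suppose that $\hat x^-\le x_{-n}\le\hat x^+$ for one such $n$. The arc $J_n$
cannot meet $W^s(P)$, so it stays between the verticals $\{x=\hat x^\pm\}$. By
Lemma \ref{between} it meets $W^u$, and so does $J_0$. In the remaining case,
$x_{-n}\notin[\hat x^-,\hat x^+]$ for all large $n$. Since $F<\hat x^+$
outside this interval, $x_{-n}<\hat x^-$ for all large $n$. Then
$z_{-n}\in\Gamma_-$, and $z$ itself lies in $W^u$. \qed

\subsection{Proof of Proposition \ref{sard}}
Put $z_j(a,t)=f_a^j(t,\omega_\pm(a,t))$, $\tau_j=\partial_tz_j$ and
$\Psi_n=x_n(a,t)-x^-(a)$. Every orbit of tangency gives a solution of
$\Psi_n=\partial_t\Psi_n=0$ for some $n$ and some sign. We show that if $a$ is
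good, then the solution can be chosen with $\partial_a\Psi_n\ne0$. This
suffices. Indeed, the set $\{\Psi_n=0,\ \partial_a\Psi_n\ne0\}$ is a countable
union of $C^1$ graphs $a=a(t)$. The parameters in question are critical values
of these functions, so they form a null set by Sard's theorem.

The tangent vectors along an orbit of tangency tend to zero in both time
directions. Start the orbit far enough back that a longest one is $\tau_k$
with $k\ge1$. Then $\tau_k$ is an $m$-record for every $m$. If $d(\tau_k)>0$,
Proposition \ref{recover}(a) would give a longer vector. So $d(\tau_k)=0$.
Hence $x_k=O(b)$ and $H(z_{k+1})=\infty$.

Let $t$ vary with $a$ so that $\dot x_k=0$. By Lemma \ref{flat},
$\dot z_k=O(b)$, and so $\dot z_{k+1}=O(b)$. Lemma \ref{transv}, applied at
all levels, shows that the sequence $\dot x_j$ is unbounded. If
$\partial_a\Psi_n$ were zero, we would have $\dot x_n=dx^-/da$.
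Differentiating the identity $F_a(x^-(a),y)=x^-(a)$ would then give
$\dot x_j=dx^-/da$ for all $j\ge n$, a contradiction. This proves the
proposition and completes the proof of the theorem. \qed

\end{document}
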